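\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{prob}[thm]{Problem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\St}{\mathbb{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\Haar}{\mathbf{h}}
\newcommand{\ii}{{\rm i}}
\newcommand{\ep}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\utimes}{\mathbin{\cup\mkern-12mu\times}}

\begin{document}
\title{Limit laws and domains of attraction for multiplicative free L\'evy processes at small time}
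\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all limits in law of $b(t)X_t^{a(t)}$ as $t\downarrow0$, where $\{X_t\}$ is a positive multiplicative free L\'evy process. The non-degenerate limits on $(0,\infty)$ are exactly the log free stable laws. We find their domains of attraction and all admissible normalizations, and prove that the densities always converge. We also determine the limits for positive Boolean and unitary classical processes. For unitary free processes we find limits which are not wrapped free stable, namely mixtures of a point mass and the Haar measure. These results answer four problems of Arizmendi and Hasebe.
\end{abstract}
\tableofcontents

\section{Introduction}
\subsection{Background}

A positive multiplicative free L\'evy process (MFLP) $\{X_t\}_{t\ge0}$, in the sense of Biane \cite{Bia98}, has marginal laws $\mu^{\boxtimes t}$, where $\mu$ is a $\boxtimes$-infinitely divisible (ID) law on $(0,\infty)$. We study the convergence in law of
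\begin{equation}\label{main}
b(t)X_t^{a(t)},\qquad t\downarrow0,
\end{equation}
for arbitrary functions $a,b\colon(0,\infty)\to(0,\infty)$.

For classical processes one takes logarithms. The limits are then log stable, and their domains of attraction were found by Maller and Mason \cite{MM08}. The logarithm of an MFLP is not an additive free L\'evy process, and at large time the classical picture fails: by the work of Tucci \cite{Tuc10} and of Haagerup and M\"oller \cite{HM13}, the limit of $X_t^{1/t}$ determines $\mu$.

The small time problem was posed by Arizmendi and Hasebe \cite{AH18}. Their main result is that the limits of \eqref{main} include the log free stable laws of index $1$ and the totally asymmetric ones of index in $(1,2]$. They computed the moments of particular processes, and gave a general sufficient condition in the log Cauchy case. They asked which other laws occur (Problem 4.18), what the domains of attraction are, and whether a transfer principle links the free and classical theorems (Problem 4.19). They also asked for the limits of Boolean processes (Problem 5.8) and of unitary free processes (Problem 7.7). Statement numbers refer to the arXiv version of November 2017.

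We know of no later progress on these problems. Limit theorems for multiplicative triangular arrays \cite{BW08} and their local versions \cite{AWZ14,BWZ20} involve no growing power $a(t)$, and so do not cover \eqref{main}.

\subsection{Main results}

We prove the following.
\begin{enumerate}[\rm(1)]
\item A non-degenerate law on $(0,\infty)$ is a limit of \eqref{main} if and only if it is log free stable. Every index and every asymmetry occurs. If an atom at $0$ is allowed, the only further limits are the two-point laws $\kappa\delta_0+(1-\kappa)\delta_\beta$ (Theorem \ref{class}).

\item We give necessary and sufficient conditions on $\mu$, $a$ and $b$ for convergence to any given log free stable law (Theorem \ref{DA}). They come from a transfer principle which is uniform in the normalization (Theorem \ref{transfer} and Corollary \ref{classical}). Such convergence always implies convergence of the densities (Theorem \ref{local}).

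\item For positive Boolean processes, the non-degenerate limits on $(0,\infty)$ are exactly the log Cauchy laws and the dilations of the log Boolean stable laws of index $<1$. We find the domains of attraction of the latter (Theorem \ref{Boole}).

\item For unitary free processes, each law $p\delta_\zeta+(1-p)\Haar$, with $\Haar$ the Haar measure, is a limit. Thus Problem 7.7 of \cite{AH18} has a negative answer. No other limit has an atom (Theorem \ref{unitary}). For unitary classical processes the limits are all the ID laws on the circle, and a single process produces all of them (Theorem \ref{universal}).
\end{enumerate}

The proofs of (1)--(3) use the coordinate $z=e^{-w}$, a real counterpart of the exponential map of Anshelevich and Arizmendi \cite{AA17}. In this coordinate the multiplicative equations differ from the additive ones by errors which the normalization removes. The two new families in (1) and (4) arise when mass escapes to infinity, as it does in Darling's work on slowly varying tails \cite{Dar52}.

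The unitary free classification is not complete. We show that every remaining limit is a wrapped $\boxplus$-ID law, but we prove that it is wrapped free stable only under an extra assumption (Theorem \ref{unitary}(3) and Problem \ref{open}). We also do not describe the domains of attraction of the two-point laws in (1) or of the log Cauchy laws in (3).

\subsection{Organization of the paper}

Section \ref{S2} collects the analytic tools and the additive theory. Sections \ref{S3}, \ref{S4} and \ref{S5} treat positive free, positive Boolean and unitary processes, respectively.

\section{Preliminaries}\label{S2}
\subsection{Notation and regular variation}

We write $\C^+$ for the upper half-plane, $\T$ for the unit circle, $\St=\{0<\Im w<\pi\}$, and $\D_a$ for the dilation of measures by $a$. The Cauchy transform is $G_\rho(z)=\int(z-x)^{-1}\rho(dx)$, and $F_\rho=1/G_\rho$. For measures of mass at most $1$, vague convergence is equivalent to pointwise convergence of the Cauchy transforms on $\C^+$. If $S$ is free stable, the law of $e^S$ is called \emph{log free stable}; the same convention applies to other classes. Only marginal laws of processes are used.

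A positive function $U$ is \emph{regularly varying} with index $r$ if $U(sx)/U(x)\to s^r$ as $x\downarrow0$ for all $s>0$, and \emph{slowly varying} if $r=0$. Potter's bound \cite[Theorem 1.5.6]{BGT87} then gives, for each $\ep>0$, that $U(sx)/U(x)\le2\max(s^{r+\ep},s^{r-\ep})$ when $x$ and $sx$ are small.

\begin{lem}[{\cite[VIII.8, Lemma 3]{Fel71}}]\label{Feller}
Let $U$ be monotone, $a_n\to\infty$ and $\lambda_{n+1}/\lambda_n\to1$. If $\lambda_nU(y/a_n)\to\chi(y)\in(0,\infty)$ for all $y>0$, then $U$ is regularly varying with some index $r$, and $\chi(y)=\chi(1)y^r$.
\end{lem}

If $r\ne0$, it follows that $a_{n+1}/a_n\to1$, because $U(1/a_{n+1})/U(1/a_n)\to1$. Every small $x$ can then be written as $y/a_n$ with $y\to1$. We refer to this as \emph{interpolation}. It is used together with the fact that monotone functions converge locally uniformly when their limit is continuous.

\subsection{Free convolution and loss of mass}\label{loss}

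Let $\cN$ be the set of analytic functions $\varphi$ on $\C^+$ with $\Im\varphi\le0$. With locally uniform convergence, $\cN\cup\{\infty\}$ is compact. Each $\varphi\in\cN$ has a unique representation
\[
\varphi(z)=\xi-\kappa_\varphi z+\int_\R\frac{1+xz}{z-x}\,\frac{m_\varphi(dx)}{1+x^2},
\]
where $\xi=\Re\varphi(\ii)$, $\kappa_\varphi\ge0$ and $m_\varphi(dx)/(1+x^2)$ is a finite measure. Put
\[
Q_\varphi(y)=-\frac{\Im\varphi(\ii y)}{y}=\kappa_\varphi+\int_\R\frac{m_\varphi(dx)}{x^2+y^2},\qquad y>0.
\]
This function is non-increasing and tends to $\kappa_\varphi$ at infinity. It is constant only if $m_\varphi=0$.

The Voiculescu transforms $\varphi_\nu$ of $\boxplus$-ID laws $\nu$ are exactly the $\varphi\in\cN$ with $\kappa_\varphi=0$ \cite{BV93}. For such laws, weak convergence is equivalent to convergence of $\xi$ together with weak convergence of $m_\varphi(dx)/(1+x^2)$ \cite{BNT02}. We need the following facts from \cite[Theorem 4.6]{BB05} and \cite[Section 2 and Proposition 5.1]{BWZ18}. With $H(w)=w+\varphi_\nu(w)$, the map $F_\nu$ is a conformal bijection from $\C^+$ onto $\{\Im H>0\}$, and its inverse is $H$. It extends continuously to $\C^+\cup\R$ and satisfies $|F_\nu(z)-F_\nu(z')|\ge|z-z'|/2$. The extension has no zero if $Q_{\varphi_\nu}(0+)>1$.

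We attach a measure $\rho_\varphi$ to every $\varphi\in\cN\cup\{\infty\}$. If $\kappa=\kappa_\varphi<1$, let $\nu$ be the $\boxplus$-ID law with Voiculescu transform $(\varphi(z)+\kappa z)/(1-\kappa)$, and put $\rho_\varphi=(1-\kappa)\D_{1-\kappa}\nu$. Then $F_{\rho_\varphi}(z)=F_\nu(z/(1-\kappa))$ is the unique solution $w\in\C^+$ of
\begin{equation}\label{inv}
w+\varphi(w)=z,\qquad z\in\C^+.
\end{equation}
In particular $\rho_\varphi$ determines $\varphi$. If $\kappa_\varphi\ge1$, then \eqref{inv} has no solution and we put $\rho_\varphi=0$. We also put $\rho_\infty=0$. For example, $\rho_{\xi-\kappa z}=(1-\kappa)^+\delta_\xi$.

\begin{lem}\label{cont}
Let $U_n=\{0<\Im z<R_n\}$ with $R_n\to\infty$, where $R_n=\infty$ is allowed. Let $\phi_n$ be analytic on $U_n$ with $\Im\phi_n\le0$, and let $\phi_n\to\psi\in\cN\cup\{\infty\}$ locally uniformly. Suppose that for $z\in U_n$ the equation $w+\phi_n(w)=z$ has exactly one solution $\Omega_n(z)\in U_n$. Then $1/\Omega_n\to G_{\rho_\psi}$ pointwise.
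\end{lem}
\begin{proof}
If $\rho_\psi\ne0$, Hurwitz's theorem gives solutions converging to $F_{\rho_\psi}(z)$, and these must be $\Omega_n(z)$. Suppose that $\rho_\psi=0$. Since $\Im\Omega_n(z)\ge\Im z$, a finite limit point of $\Omega_n(z)$ would lie in $\C^+$ and solve $w+\psi(w)=z$. This is impossible, so $\Omega_n(z)\to\infty$.
\end{proof}

By compactness, it follows that $\boxplus$-ID laws $\nu_n$ converge vaguely to a measure $\rho\ne0$ if and only if $\varphi_{\nu_n}$ converges to some $\psi\in\cN$ with $\rho_\psi=\rho$.

\subsection{Additive L\'evy processes at small time}

The free stable laws \cite{BV93,BP99} are the $\boxplus$-ID laws for which $m_\varphi=C\delta_0$ (index $\alpha=2$) or
\[
m_\varphi(dx)=C(2-\alpha)\bigl(\theta\mathbf 1_{x>0}+(1-\theta)\mathbf 1_{x<0}\bigr)|x|^{1-\alpha}dx,\qquad0<\alpha<2,
\]
where $C>0$ and $0\le\theta\le1$. We call $(\alpha,\theta,C)$ the \emph{parameters} of the law; $\theta$ plays no role when $\alpha=2$. For a measure $m$, put $V(x)=m([-x,x])$ and consider the following condition.
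\begin{itemize}
\item[(D)] $V$ is regularly varying with index $2-\alpha$. If $\alpha<2$, then also $m((0,x])/V(x)\to\theta$ as $x\downarrow0$.
\end{itemize}

Let $\lambda$ be $\boxplus$-ID, with $\varphi=\varphi_\lambda$, $m=m_\varphi$ and $Q=Q_\varphi$. Given functions $a>0$ and $c$, the law $\D_{a(t)}(\lambda^{\boxplus t})\boxplus\delta_{c(t)}$ has Voiculescu transform
\begin{equation}\label{phit}
\varphi_t(z)=ta(t)\varphi(z/a(t))+c(t).
\end{equation}
We have $m_{\varphi_t}=ta(t)^2\D_{a(t)}m$ and $Q_{\varphi_t}(y)=tQ(y/a(t))$. Part (2) below is a form of \cite[Theorem 2.3]{MM08}, and we include its short proof.

\begin{prop}\label{add}
\begin{enumerate}[\rm(1)]
\item Suppose that $\varphi_t\to\psi\in\cN$ as $t\downarrow0$, and that $\psi$ is not a real constant. Then $a(t)\to\infty$, and $Q$ is unbounded and regularly varying with some index $-\alpha\le0$. If $\alpha=0$, then $\psi(z)=\xi-\kappa z$. If $\alpha>0$, then $\rho_\psi$ is free stable of index $\alpha$.
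\item Let $\rho_\psi$ be free stable with parameters $(\alpha,\theta,C)$. Then $\varphi_t\to\psi$ if and only if {\rm(D)} holds, $ta(t)^2V(1/a(t))\to C$, and $\Re\varphi_t(\ii)\to\Re\psi(\ii)$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) We have $tQ(y/a(t))\to Q_\psi(y)>0$. So $Q(1/a(t))\to\infty$, and hence $a(t)\to\infty$. Lemma \ref{Feller} with $t=1/n$ gives the regular variation and $Q_\psi(y)=Q_\psi(1)y^{-\alpha}$. If $\alpha=0$, then $m_\psi=0$. If $\alpha>0$, then $\kappa_\psi=0$, so the laws converge weakly to a non-degenerate limit. Such a limit is free stable by \cite[Proposition 3.2]{AH18}, and its index is read off from $Q_\psi$.

(2) Convergence implies
\[
ta^2V(x/a)\to Cx^{2-\alpha},\qquad ta^2m((0,x/a])\to\theta Cx^{2-\alpha}\qquad(x>0),
\]
the second limit being for $\alpha<2$. By (1) we may interpolate along $a(1/n)$, and this gives (D).

Conversely, the stated conditions imply $a(t)\to\infty$ and the two limits above. Hence $m_{\varphi_t}\to m_\psi$ vaguely. The total mass of $m_{\varphi_t}(dx)/(1+x^2)$ is
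\[
\int_0^\infty\frac{2x}{(1+x^2)^2}\,ta^2V(x/a)\,dx .
\]
Fix a small $\delta>0$. The range $x>\delta a$ contributes $O(t)$. On $x\le\delta a$, Potter's bound dominates $ta^2V(x/a)$ by a multiple of $1+x^{2-\alpha/2}$. So the total masses converge to that of the limit, and the convergence is weak.
\end{proof}

\subsection{Logarithmic coordinates}

For a law $\mu\ne\delta_0$ on $[0,\infty)$, the $\eta$-transform is defined on $\C\setminus[0,\infty)$ by
\[
\frac1{1-\eta_\mu(z)}=\int\frac{\mu(dx)}{1-zx}.
\]
It maps the lower half-plane into itself and $(-\infty,0)$ into itself. Hence
\[
\eta_\mu(e^{-w})=e^{-\omega_\mu(w)}
\]
defines an analytic map $\omega_\mu\colon\St\to\St$. It continues analytically across $\R+\ii\pi$ and maps this line into itself.

Let $\ell$ be the image of $\mu|_{(0,\infty)}$ under the logarithm, and let $K(w)=1/(1-e^{-w})$. Then
\begin{equation}\label{Kid}
\mu(\{0\})+\int K(w-y)\,\ell(dy)=K(\omega_\mu(w)).
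\end{equation}
The function $K(w)-1/w$ is analytic on $|\Im w|\le\pi$, and bounded there by a constant $M\ge1$. Therefore, for every $\mu$,
\[
\left|G_\ell(w)-1/\omega_\mu(w)\right|\le2M,\qquad w\in\St.
\]
After an affine change of variable, the image $\ell'$ of $\ell$ under $y\mapsto ay+c$ satisfies
\begin{equation}\label{key}
\left|G_{\ell'}(z)-\frac1{a\,\omega_\mu((z-c)/a)}\right|\le\frac{2M}a,\qquad z\in a\St.
\end{equation}

\section{Positive free processes at small time}\label{S3}

Let $\mu$ be $\boxtimes$-ID on $(0,\infty)$. By \cite{BV93}, the inverse of $\eta_{\mu^{\boxtimes t}}$ on $(-\infty,0)$ is $ze^{tv(z)}$, where
\[
v(z)=-\gamma z+\gamma'+\int_{[0,\infty)}\frac{1+sz}{z-s}\,\tau(ds).
\]
Here $\gamma\ge0$, $\gamma'\in\R$ and $\tau$ is a finite measure, and every such triple occurs. Let $m_\mu$ be the image of the measure $(s+s^{-1})\tau(ds)|_{[1/e,e]}$ under $s\mapsto-\log s$. Every finite measure on $[-1,1]$ is of this form. Put
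\[
\phi(w)=-v(e^{-w}),\qquad H_t(w)=w+t\phi(w),\qquad\omega_t=\omega_{\mu^{\boxtimes t}}.
\]

\subsection{The transfer principle}

For $s=e^{-y}$ and $z=e^{-w}$ we have $(1+sz)/(s-z)=(s+s^{-1})K(w-y)-s$. Consequently there is a real number $\xi$ such that
\begin{equation}\label{split}
\phi(w)=\varphi(w)+r(w),\qquad\varphi(w):=\xi+\int\frac{m_\mu(dy)}{w-y},
\end{equation}
where $r$ is analytic in $|w|<1$ and $r(0)=0$. Let $\lambda$ be the $\boxplus$-ID law with Voiculescu transform $\varphi$.

The next lemma is the logarithmic form of a description of subordination domains which goes back to Biane \cite{Bia97}; see also \cite{BB05,BWZ20}.

\begin{lem}\label{domain}
Let $D_t=\{w\in\St:\Im H_t(w)>0\}$.
\begin{enumerate}[\rm(1)]
\item $D_t$ is stable under upward translation within $\St$, and $|H_t'|\le3$ on $D_t\cap\{\Im w\le\pi/2\}$.
\item For $z\in\St$, the unique solution $w\in\St$ of $H_t(w)=z$ is $\omega_t(z)$.
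\end{enumerate}
\end{lem}
\begin{proof}
For $w=x+\ii y\in\St$ put
\[
P(w)=e^{-x}\left(\gamma+\int\frac{1+s^2}{|e^{-w}-s|^2}\,\tau(ds)\right).
\]
Then $\Im\phi(w)=-P(w)\sin y$ and $|\phi'(w)|\le P(w)$. So $D_t$ is given by the inequality $tP(w)<y/\sin y$. The left side is non-increasing in $y$, and the right side increases to $\infty$ as $y\uparrow\pi$. Since $y/\sin y<2$ for $y\le\pi/2$, this proves (1).

The maps $H_t$ and $\omega_t$ are inverse to each other on $\R+\ii\pi$. By analytic continuation, $H_t\circ\omega_t={\rm id}$ on $\St$. The set $D_t$ contains a one-sided neighborhood of this line, so it is connected by (1). Also $H_t(D_t)\subset\St$. Hence $\omega_t\circ H_t={\rm id}$ on $D_t$, which proves (2).
\end{proof}

Given $a>0$ and $c\in\R$, define $\varphi_t$ by \eqref{phit} and put
\[
\phi_t(z)=ta\phi(z/a)+c,\qquad\Omega_t(z)=a\,\omega_t((z-c)/a),\qquad z\in a\St.
\]
By Lemma \ref{domain}, $\Omega_t(z)$ is the unique solution $w\in a\St$ of $w+\phi_t(w)=z$. By \eqref{split},
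\begin{equation}\label{close}
\phi_t(z)-\varphi_t(z)=ta\,r(z/a)=O(t|z|),\qquad|z|\le a/2.
\end{equation}

\begin{thm}\label{transfer}
For every continuous function $g$ on $\R$ vanishing at infinity,
\[
\lim_{t\downarrow0}\ \sup_{a>0,\,c\in\R}\left|\int g(a\log x+c)\,\mu^{\boxtimes t}(dx)-\int g(ax+c)\,\lambda^{\boxplus t}(dx)\right|=0.
\]
\end{thm}
\begin{proof}
Take sequences $t_n\downarrow0$, $a_n$ and $c_n$. It suffices to find a subsequence along which the difference tends to $0$. Suppose first that $a_n$ is bounded. Since $\mu^{\boxtimes t}\to\delta_1$, $\lambda^{\boxplus t}\to\delta_0$ and $g$ is uniformly continuous, both integrals are $g(c_n)+o(1)$.

We may therefore assume that $a_n\to\infty$ and $\varphi_{t_n}\to\psi\in\cN\cup\{\infty\}$. By \eqref{close}, also $\phi_{t_n}\to\psi$. Apply Lemma \ref{cont} to both sequences, and use \eqref{key}. The Cauchy transforms of both normalized laws converge to $G_{\rho_\psi}$, so both integrals converge to $\int g\,d\rho_\psi$.
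\end{proof}

The Bercovici--Pata bijection $\Lambda$ from classical to free ID laws is a homeomorphism which commutes with affine maps and convolution powers \cite{BP99,BNT02}. This gives the transfer principle requested in \cite[Problem 4.19]{AH18}.

\begin{cor}\label{classical}
Let $\{Z_t\}$ be the classical L\'evy process for which $Z_1$ has law $\Lambda^{-1}(\lambda)$, and let $\nu$ be classically ID. Then $a(t)\log X_t+c(t)$ converges in law to $\Lambda(\nu)$ if and only if $a(t)Z_t+c(t)$ converges in law to $\nu$. The same holds along any sequence $t_n\downarrow0$.
\end{cor}

\subsection{Log free stable distributions}

From now on $c(t)=\log b(t)$ in this section.

\begin{thm}\label{DA}
Let $S$ be free stable with parameters $(\alpha,\theta,C)$ and Voiculescu transform $\psi$. Put $V(x)=m_\mu([-x,x])$. Then $b(t)X_t^{a(t)}$ converges in law to $e^S$ as $t\downarrow0$ if and only if
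\begin{enumerate}[\quad\rm(i)]
\item $m_\mu$ satisfies {\rm(D)};
\item $ta(t)^2V(1/a(t))\to C$;
\item $\log b(t)-ta(t)\Re v(e^{-\ii/a(t)})\to\Re\psi(\ii)$.
\end{enumerate}
The domain of attraction of $e^S$ consists exactly of the $\mu$ satisfying {\rm(i)}.
\end{thm}
\begin{proof}
By Theorem \ref{transfer} and Section \ref{loss}, the convergence is equivalent to $\varphi_t\to\psi$. Both this condition and (ii) force $a(t)\to\infty$. The left side of (iii) is $\Re\phi_t(\ii)$, which is then $\Re\varphi_t(\ii)+O(t)$ by \eqref{close}. So the equivalence follows from Proposition \ref{add}(2).

If (i) holds, then $a^2V(1/a)$ varies regularly at infinity with index $\alpha>0$. Hence (ii) can be solved for $a(t)$, and then (iii) for $b(t)$.
\end{proof}

\begin{exa}
For the free Poisson law we have $v(z)=\log(1-z)$. With $a=1/t$ and $b=t$ we get $\phi_t(z)\to-\log z$, which recovers the Dykema--Haagerup limit of \cite{AH18}. For $v(z)=(1-z)^{1-\alpha}$ with $0<\alpha<1$, the choice $a=t^{-1/\alpha}$, $b=1$ gives $\phi_t(z)\to-z^{1-\alpha}$, a limit of index $\alpha$.
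\end{exa}

\begin{thm}\label{class}
A non-degenerate law $\nu$ on $[0,\infty)$ is the limit of \eqref{main} for some positive MFLP and some $a,b$ if and only if it is log free stable or
\[
\nu=\kappa\delta_0+(1-\kappa)\delta_\beta,\qquad0<\kappa<1,\quad\beta>0.
\]
\end{thm}
\begin{proof}
Suppose that $\nu$ is a limit. The law of $a(t)\log X_t+c(t)$ converges vaguely to the image $\rho\ne0$ of $\nu|_{(0,\infty)}$ under the logarithm. By Theorem \ref{transfer} and Section \ref{loss}, $\varphi_t\to\psi$ with $\rho_\psi=\rho$. Since $\nu$ is non-degenerate, $\psi$ is not a real constant. By Proposition \ref{add}(1), either $\rho$ is free stable or $\rho=(1-\kappa)\delta_\xi$ with $0<\kappa<1$. This proves necessity.

Every log free stable law occurs by Theorem \ref{DA}: take for $m_\mu$ the restriction of $m_\psi$ to $[-1,1]$. For the two-point laws, take
\[
v(z)=1+\int_1^2\frac{s-1}{z-s}\,ds=(1-z)\log\frac{2-z}{1-z}.
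\]
Then $\phi(w)=w\log w+O(w)$ near $0$. With $a(t)=e^{\kappa/t}$ and $c=0$ we get $\phi_t(z)\to-\kappa z$. So the law of $a(t)\log X_t$ converges vaguely to $(1-\kappa)\delta_0$. It suffices to show that $X_t\le1$, for then the lost mass goes to $-\infty$ and $\beta X_t^{a(t)}$ has the required limit.

On $(0,\infty)$ the function $\phi$ is real analytic and bounded, and $\phi(0+)=0$. It is convex, because
\[
\phi'(w)=-\int_1^2\frac{e^{-w}(s-1)}{(s-e^{-w})^2}\,ds
\]
is increasing. Hence each $x>0$ equals $H_t(w)$ for some $w>0$, and $H_t'(w)\ge x/w>0$. By Lemma \ref{domain}(2), the local inverse of $H_t$ continues $\omega_t$ analytically across $x$, with positive values on the real line. Stieltjes inversion in \eqref{Kid} shows that the law of $\log X_t$ gives no mass to $(0,\infty)$.
\end{proof}

\subsection{Convergence of densities}

The next result is in the spirit of the superconvergence theorems of \cite{BWZ18,BWZ20}. It needs no regularity of $\tau$, whereas the local theorem \cite[Theorem 4.1]{AH18} for the log Cauchy law assumes that $v$ has continuous boundary values near $1$.

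\begin{thm}\label{local}
Suppose that $b(t)X_t^{a(t)}$ converges in law to a log free stable law with density $p$. Then for small $t$ it has a density $p_t$, and
\[
\operatorname*{ess\,sup}_{x>0}\ x\,|p_t(x)-p(x)|\to0\qquad\text{as }t\downarrow0.
\]
In particular, the laws converge in total variation.
\end{thm}
\begin{proof}
Let $\psi$ be the Voiculescu transform of the free stable law, and put $H(w)=w+\psi(w)$ and $F=F_{\rho_\psi}$. We know that $a(t)\to\infty$ and $\phi_t\to\psi$. Since $Q_\psi(0+)=\infty$, the function $F$ is continuous on $\C^+\cup\R$, bounded away from $0$, and tends to infinity at infinity. We will prove that
\begin{equation}\label{unif}
\sup_{0<\Im z\le1}\left|1/\Omega_t(z)-1/F(z)\right|\to0.
\end{equation}
By \eqref{key} and Stieltjes inversion, $a(t)\log X_t+c(t)$ then has a density which converges in $L^\infty(\R)$. This is the assertion. Total variation convergence follows from Scheff\'e's lemma.

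Take $t_n\downarrow0$ and $z_n$ with $0<\Im z_n\le1$, and put $w_n=\Omega_{t_n}(z_n)$. We claim that if $w_n\to w\in\C$, then $F(z_n)\to w$.

Let $\ep>0$ and $\zeta_\ep=H(w+\ii\ep)$. By Lemma \ref{domain}(1), for large $n$ the point $w_n+\ii\ep+\phi_{t_n}(w_n+\ii\ep)$ lies in $\C^+$ and within $3\ep$ of $z_n$. Hence
\[
\Im\zeta_\ep\ge0,\qquad\limsup_n|z_n-\zeta_\ep|\le3\ep .
\]
The quotient
\[
\frac{\Im\zeta_\ep}{\Im w+\ep}=1-\int\frac{m_\psi(dx)}{|w+\ii\ep-x|^2}
\]
is non-negative for all $\ep>0$ and strictly increasing in $\ep$, so it is positive. Thus $F(\zeta_\ep)=w+\ii\ep$. The sequence $z_n$ is bounded, and each of its limit points $z$ is the limit of $\zeta_\ep$ as $\ep\downarrow0$. So $F(z)=w$, which proves the claim.

To prove \eqref{unif} we may assume that $w_n$ has a finite or infinite limit. If the limit is finite, the claim shows that it is non-zero and that $1/w_n-1/F(z_n)\to0$. If $w_n\to\infty$, it is enough to show that $z_n\to\infty$. Otherwise pass to a bounded subsequence, and choose $R$ with $|F|\le R-1$ on all the segments $[\ii,z_n]$. Since $\Omega_{t_n}(\ii)\to F(\ii)$, there are points $z_n'\in[\ii,z_n]$ with $|\Omega_{t_n}(z_n')|=R$. The claim gives $|F(z_n')|\to R$ along a subsequence, a contradiction.
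\end{proof}

\section{Positive Boolean processes at small time}\label{S4}

Let $\mu\ne\delta_0$ be a law on $[0,\infty)$. For $0<t<1$, Bercovici \cite{Ber06} defined the law $\mu^{\utimes t}$ whose $\eta$-transform is $z(\eta_\mu(z)/z)^t$ on $(-\infty,0)$. In this section $X_t$ has this law. It has no atom at $0$, and $X_t\to1$ in law. In logarithmic coordinates,
\[
\omega_{\mu^{\utimes t}}(w)=w+tu(w),\qquad u(w):=\omega_\mu(w)-w,\qquad|\Im u|<\pi.
\]
For $0<\alpha<1$, $0\le q\le1$ and $r>0$, the Boolean stable law $\mathbf b_{\alpha,q,r}$ has reciprocal Cauchy transform $z+re^{\ii\alpha q\pi}z^{1-\alpha}$.

\begin{thm}\label{Boole}
\begin{enumerate}[\rm(1)]
\item A non-degenerate law on $(0,\infty)$ is the limit of $b(t)X_t^{a(t)}$ for some $\mu,a,b$ if and only if it is log Cauchy or the law of $\beta e^B$, where $\beta>0$ and $B$ has law $\mathbf b_{\alpha,q,r}$ with $0<\alpha<1$.
\item For a given $\mu$, the law of $\beta e^B$ is such a limit if and only if $N(x):=\mu([e^{-x},e^x])$ is regularly varying with index $\alpha$ and
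\begin{equation}\label{bal}
\lim_{x\downarrow0}\frac{\mu((1,e^x])}{N(x)}=\frac{\sin\alpha q\pi}{\sin\alpha q\pi+\sin\alpha(1-q)\pi}.
\end{equation}
\end{enumerate}
\end{thm}
\begin{proof}
Let $t_n\downarrow0$ and $a_n\to\infty$. By \eqref{key}, $a_n\log X_{t_n}+c_n$ converges in law to $\rho$ if and only if
\begin{equation}\label{crit}
t_na_nu((z-c_n)/a_n)-c_n\to F_\rho(z)-z,\qquad z\in\C^+.
\end{equation}
Suppose that $a(t)\log X_t+c(t)$ converges to a non-degenerate law $\rho$ which is not Cauchy. Then $a(t)\to\infty$. The function $\Theta(z)=F_\rho(z)-z$ is not constant. Since $\Theta'(\ii y)\to0$ as $y\to\infty$, neither is $\Theta'$. By the convergence of types theorem, any other non-degenerate limit of increasing affine images of $\log X_{t_n}$ is an increasing affine image of $\rho$. Its reciprocal Cauchy transform is then $AF_\rho((z-B)/A)$ for some $A>0$ and $B\in\R$.

\emph{Step 1: $c(t)$ is bounded near $0$.} Suppose that $|c(t_n)|\to\infty$. Fix $\sigma\in\R$. In \eqref{crit}, keep $a_n=a(t_n)$ and $c_n=c(t_n)$, but replace $t_n$ by $(1+\sigma/c_n)t_n$. The limit becomes $\Theta+\sigma$. Hence $F_\rho(z)+\sigma=AF_\rho((z-B)/A)$ for some $(A,B)$, and different $\sigma$ give different pairs. Differentiating, we get $\Theta'((\ii-B)/A)=\Theta'(\ii)$ for uncountably many pairs. This is impossible, since $\Theta'$ is not constant.

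\emph{Step 2: the form of the limit.} Take any $t_n\downarrow0$ with $c(t_n)\to c_0$, and put $a_n=a(t_n)$. Let $\rho_0$ be the translate of $\rho$ by $-c_0$, and let $\Theta_0(z)=F_{\rho_0}(z)-z$. Then $t_na_nu(z/a_n)\to\Theta_0(z)$. Replacing $t_n$ by $st_n$ and using convergence of types gives
\begin{equation}\label{fe}
s\Theta_0(z)=A_s\Theta_0\!\left(\frac{z-B_s}{A_s}\right)-B_s,\qquad A_s=\lim_n\frac{a(t_n)}{a(st_n)},\qquad s>0.
\end{equation}
Consider the increasing real affine maps $T$ for which $\Theta_0'\circ T$ is a positive multiple of $\Theta_0'$. They form a closed subgroup of the affine group, which is uncountable by \eqref{fe}. It therefore contains a one-parameter subgroup, consisting either of all translations or of all dilations about a real point $x_0$. Accordingly, $\Theta_0'(z)=Ce^{kz}$ or $\Theta_0'(z)=C(z-x_0)^{-\alpha}$, with $k$ and $\alpha$ real and $C\neq0$. Since $\Theta_0'(\ii y)\to0$, the second case holds and $\alpha>0$. Differentiating \eqref{fe} now gives $A_s=s^{1/\alpha}$ and $B_s=x_0(1-A_s)$.

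If $\alpha=1$, then $\Theta_0=C\log(z-x_0)+d$. Equation \eqref{fe} reduces to $Cs\log s+x_0(1-s)=0$ for all $s$, which is false. So $\alpha\ne1$ and $\Theta_0=C'(z-x_0)^{1-\alpha}+d$. Now \eqref{fe} reduces to
\[
d(s-s^{1/\alpha})+x_0(1-s^{1/\alpha})=0\qquad(s>0),
\]
and hence $d=x_0=0$. Thus $\Theta(z)=C'(z-c_0)^{1-\alpha}-c_0$. In particular $\alpha$ and $c_0$ do not depend on the sequence. So $c(t)\to c_0$, $a(t)/a(st)\to s^{1/\alpha}$, and
\begin{equation}\label{ulim}
ta(t)u(z/a(t))\to C'z^{1-\alpha}.
\end{equation}
If $\alpha>1$, then $ta(t)\to0$ along $t=2^{-n}$. Since $|\Im u|<\pi$, the limit in \eqref{ulim} would be real valued, which is absurd. So $\alpha<1$. The inequality $\Im\Theta_0\ge0$ gives $C'=re^{\ii\alpha q\pi}$ with $q\in[0,1]$. This proves necessity in (1).

\emph{Step 3: the domain of attraction.} By Step 2 and \eqref{crit}, the law of $\beta e^B$ is a limit if and only if \eqref{ulim} holds for some $a(t)\to\infty$. Note that \eqref{ulim} forces $ta(t)\to\infty$, because its right side has unbounded imaginary part. Let $\ell$ be the image of $\mu|_{(0,\infty)}$ under the logarithm, and put $\ell_t=t^{-1}\D_{a(t)}\ell$. By \eqref{key},
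\[
G_{\ell_t}(z)=\frac1{ta\,u(z/a)+tz}+O\!\left(\frac1{ta}\right).
\]
So, when $ta\to\infty$, condition \eqref{ulim} is equivalent to $G_{\ell_t}(z)\to z^{\alpha-1}/C'$. This limit is the Cauchy transform of
\[
\ell_\infty(dx)=\frac{\mathbf 1_{x>0}\sin\alpha q\pi+\mathbf 1_{x<0}\sin\alpha(1-q)\pi}{\pi r}\,|x|^{\alpha-1}dx.
\]
Convergence of the transforms implies $\ell_t\to\ell_\infty$ vaguely. Lemma \ref{Feller} and interpolation then give the regular variation of $N$ and \eqref{bal}.

Conversely, assume these two conditions, and choose $a$ with $t^{-1}N(1/a(t))\to\ell_\infty([-1,1])$. Then $ta\to\infty$, because $\alpha<1$, and $\ell_t\to\ell_\infty$ vaguely. Potter's bound on dyadic intervals gives
\[
\int_{|x|>R}\frac{\ell_t(dx)}{|x|}=O\bigl(R^{(\alpha-1)/2}\bigr)+O\!\left(\frac1{ta}\right),\qquad R\ge1.
\]
Hence the Cauchy transforms converge, and (2) is proved.

By (2), all the laws $\beta e^B$ occur. A log Cauchy law occurs by \cite[Theorem 5.1]{AH18}, and the others are obtained from it by changing $a$ and $b$.
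\end{proof}

\section{Unitary processes at small time}\label{S5}

We now consider
\begin{equation}\label{U}
b(t)U_t^{a(t)},\qquad a(t)\in\N,\quad b(t)\in\T,\quad t\downarrow0,
\end{equation}
for a unitary L\'evy process $\{U_t\}$ started at $1$. Let $W$ denote the push-forward of measures by $x\mapsto e^{-\ii x}$; its images are called \emph{wrapped} laws. Put $\hat\rho(u)=\int e^{-\ii ux}\rho(dx)$ for measures on $\R$, and $\hat\nu(n)=\int\zeta^n\nu(d\zeta)$ for measures on $\T$.

\subsection{A formula for the Fourier transform}

The following is a continuous form of Lagrange inversion, comparable to the Mellin transform formula of \cite{HM13}. It shows that mass which escapes to infinity becomes uniformly distributed after wrapping.

\begin{lem}\label{Fourier}
For $\varphi\in\cN$ and $u>0$,
\[
\hat\rho_\varphi(u)=-\frac1{2\pi u}\int_{\R+\ii}e^{-\ii u(w+\varphi(w))}\frac{dw}{w^2}.
\]
Moreover:
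\begin{enumerate}[\rm(1)]
\item if $\varphi_n\to\varphi$ in $\cN$, then $\hat\rho_{\varphi_n}(u)\to\hat\rho_\varphi(u)$;
\item if $\Im\varphi_n(\ii)\to-\infty$, then $\hat\rho_{\varphi_n}(u)\to0$;
\item $|\hat\rho_\varphi(u)|\to(1-Q_\varphi(0+))^+$ as $u\to\infty$.
\end{enumerate}
\end{lem}
\begin{proof}
Put $H(w)=w+\varphi(w)$, and let $f(u)$ be the right side of the formula. On the contour we have $\Im H\le1$. So $f$ is continuous, and for $\Im z>1$ Fubini's theorem gives
\[
\int_0^\infty e^{\ii uz}uf(u)\,du=\frac1{2\pi\ii}\int_{\R+\ii}\frac{dw}{(z-H(w))w^2}.
\]
If $\kappa_\varphi<1$, put $F=F_{\rho_\varphi}$. Then $|z-H(w)|\ge1$ outside the compact set $F(\{\zeta:|\zeta-z|\le1\})$, so we may close the contour upwards. The only pole is $F(z)$, and the residue there is $-F'(z)/F(z)^2=G_{\rho_\varphi}'(z)$. If $\kappa_\varphi\ge1$, then $\Im H\le0$ everywhere and the integral vanishes. In both cases it equals
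\[
G_{\rho_\varphi}'(z)=\int_0^\infty e^{\ii uz}u\hat\rho_\varphi(u)\,du .
\]
The formula follows from uniqueness of the Laplace transform.

Parts (1) and (2) follow by dominated convergence, with Harnack's inequality in the case of (2). For (3), put $\varphi^u(w)=u\varphi(w/u)$. Then $\hat\rho_\varphi(u)=\hat\rho_{\varphi^u}(1)$ and $Q_{\varphi^u}(y)\to Q_\varphi(0+)$ for all $y$. If this limit is infinite, apply (2). Otherwise $\varphi^u(w)-\Re\varphi^u(\ii)\to-Q_\varphi(0+)w$, and (1) applies.
\end{proof}

\subsection{The free case}

Let $\{U_t\}$ be a unitary MFLP, and let $\Sigma$ be the $\Sigma$-transform of the law of $U_1$. By \cite{AA17} (see \cite[Section 2.11]{AH18}), the law of $U_t$ is $W(\lambda^{\boxplus t})$ for a $\boxplus$-ID law $\lambda$. Its Voiculescu transform $\varphi$ is $2\pi$-periodic and satisfies $\Sigma(e^{\ii w})=e^{\ii\varphi(w)}$. Conversely, every $2\pi$-periodic Voiculescu transform arises in this way. Put
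\[
Q(y)=Q_\varphi(y)=y^{-1}\log|\Sigma(e^{-y})|.
\]
If $b(t)=e^{-\ii c(t)}$, then the law of \eqref{U} is $W(\rho_{\varphi_t})$, with $\varphi_t$ as in \eqref{phit}.

\begin{thm}\label{unitary}
\begin{enumerate}[\rm(1)]
\item Let $0<p<1$ and $\zeta\in\T$. The law $p\delta_\zeta+(1-p)\Haar$ is the limit of \eqref{U} for some $a,b$ if and only if $Q$ is slowly varying and unbounded.
\item Every limit $\nu$ of \eqref{U} is either $p\delta_\zeta+(1-p)\Haar$ with $0\le p\le1$, or an atomless wrapped $\boxplus$-ID law.
\item Suppose that $\nu$ is atomless and $\nu\ne\Haar$. Assume also that for every $k\in\N$ there is a function $b_k$ such that $b_k(t)U_t^{\lceil a(t)/k\rceil}$ converges in law. Then $\nu$ is wrapped free stable, and $m_\varphi$ satisfies {\rm(D)} for some $\alpha$ and $\theta$.
\end{enumerate}
\end{thm}
\begin{proof}
Suppose first that $Q$ is slowly varying and unbounded. Let $a(t)$ be the least $n\in\N$ with $tQ(1/n)\ge1-p$. Then $tQ(y/a(t))\to1-p$ for all $y>0$. Choose $c(t)$ so that $\Re\varphi_t(\ii)=\xi$, where $e^{-\ii\xi}=\zeta$. It follows that $\varphi_t(z)\to\xi-(1-p)z$. By Lemma \ref{Fourier}(1), $\hat\rho_{\varphi_t}(n)\to p\zeta^n$ for all $n\ge1$. This proves sufficiency in (1).

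Now let $\nu\ne\Haar$ be any limit. Changing $c(t)$ by multiples of $2\pi$, we may assume that $\Re\varphi_t(\ii)\in[0,2\pi)$. By Lemma \ref{Fourier}(2), $\varphi_t(\ii)$ is bounded near $t=0$. So every sequence $\varphi_{t_n}$ with $t_n\downarrow0$ has a subsequence converging in $\cN$. Let $\cK$ be the set of these limits. For $\psi\in\cK$ and $n\ge1$ we have $\hat\rho_\psi(n)=\hat\nu(n)$. Some $\hat\nu(n)$ is non-zero, and $\rho_\psi$ has mass $(1-\kappa_\psi)^+$. Together with Lemma \ref{Fourier}(3), this gives
\[
\kappa^*:=\sup_{\psi\in\cK}\kappa_\psi<1,\qquad p:=\lim_{n\to\infty}|\hat\nu(n)|=(1-Q_\psi(0+))^+\quad\text{for all }\psi\in\cK.
\]

Let $\psi=\lim\varphi_{t_n}$ and $s>1$. Pass to a subsequence along which $\varphi_{st_n}\to\psi'\in\cK$ and $\vartheta_n:=a(t_n)/a(st_n)\to\vartheta\in[0,\infty]$. We have $Q_{\varphi_{st_n}}(y)=sQ_{\varphi_{t_n}}(\vartheta_ny)$. By monotonicity, $Q_{\psi'}\le s\kappa_\psi$ if $\vartheta=\infty$, and $Q_{\psi'}(y)\ge sQ_\psi((\vartheta+1)y)$ if $\vartheta<\infty$. Hence one of the following holds:
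\begin{enumerate}[\quad(a)]
\item $Q_{\psi'}(0+)\le s\kappa_\psi$;
\item $Q_{\psi'}(0+)\ge sQ_\psi(0+)$ and $\kappa_{\psi'}\ge s\kappa_\psi$.
\end{enumerate}

Suppose that $p>0$. Then $Q_\psi(0+)=1-p$ for every $\psi\in\cK$. If $\kappa_\psi<1-p$, then both (a) and (b) fail for $s$ close to $1$. So $Q_\psi\equiv1-p$, that is, $\psi(z)=\xi-(1-p)z$. Therefore $\nu=p\delta_\zeta+(1-p)\Haar$, and $tQ(y/a(t))\to1-p$ for all $y$. If $p<1$, then $Q(1/a(t))\to\infty$, so $a(t)\to\infty$. By Lemma \ref{Feller}, $Q$ is slowly varying. This proves necessity in (1).

Suppose that $p=0$. Then $\nu$ is atomless by Wiener's lemma, and $Q_\psi(0+)\ge1$ on $\cK$. Choose $s>1$ with $s\kappa^*<1$. Alternative (a) fails for every $\psi$, so $\kappa^*\ge s\kappa^*$ and $\kappa^*=0$. Each $\rho_\psi$ is then a $\boxplus$-ID law with $W(\rho_\psi)=\nu$. This proves (2).

In the setting of (3) we have $p=0$. Since $Q_\psi>0$ on $\cK$, also $a(t)\to\infty$. Subtract $\Re\varphi_t(\ii)$ from $\varphi_t$, which only rotates the laws. Let $\psi_1,\psi_2$ be two limit points, with laws $\rho_1,\rho_2$. Since $\lceil a/k\rceil/a\to1/k$, both $W(\D_{1/k}\rho_1)$ and $W(\D_{1/k}\rho_2)$ are rotations of the $k$-th limit law. Hence there are $\beta_k\in\T$ with
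\[
\hat\rho_1(n/k)=\beta_k^n\,\hat\rho_2(n/k),\qquad n,k\in\N.
\]
Near $0$ the quotient $\chi=\hat\rho_1/\hat\rho_2$ is continuous. On small positive rationals it is unimodular and satisfies $\chi(x+x')=\chi(x)\chi(x')$. So $\chi(x)=e^{-\ii dx}$ for small $x>0$ and some $d\in\R$. Then $\beta_k=e^{-\ii d/k}$ for large $k$, and $\hat\rho_1(x)=e^{-\ii dx}\hat\rho_2(x)$ for all positive rationals $x$. Thus $\psi_1=\psi_2+d$, and our normalization gives $d=0$.

Consequently $\varphi_t$ converges to some $\psi$ with $\kappa_\psi=0$ and $Q_\psi>0$. Proposition \ref{add} completes the proof.
\end{proof}

\begin{exa}
Take
\[
\Sigma(z)=\exp\int_\T\frac{1+\zeta z}{1-\zeta z}\,|1-\zeta|\,\Haar(d\zeta).
\]
Then $m_\varphi$ has density $\frac2\pi|\sin(x/2)|$, so $Q(y)\sim\frac2\pi\log(1/y)$. For the symmetric process with this $\Sigma$-transform and for $a(t)=\lceil e^{\pi(1-p)/(2t)}\rceil$, the law of $U_t^{a(t)}$ converges to $p\delta_1+(1-p)\Haar$. Wrapped free stable laws have no atoms. For $0<p<1$ this limit is therefore missing from the list proposed in \cite[Problem 7.7]{AH18}.
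\end{exa}

\begin{prob}\label{open}
Can the assumption on the exponents $\lceil a(t)/k\rceil$ be removed from Theorem \ref{unitary}(3)?
\end{prob}

\subsection{The classical case}

In \cite[Section 7]{AH18} it is left open whether classical unitary processes have limits other than the wrapped stable laws and $\Haar$. They have many more. The construction below adapts the idea of Doeblin's universal laws \cite[XVII.9]{Fel71}. Here the integer powers yield convergence along all of $t\downarrow0$, and not only along a sequence.

\begin{thm}\label{universal}
For classical L\'evy processes on $\T$, the limits of \eqref{U} are exactly the classically ID laws on $\T$. There is one process for which every such law is a limit, with suitable $a$ and $b$.
\end{thm}
\begin{proof}
The law of \eqref{U} is ID. The ID laws form a closed set, by compactness of the set of laws on $\T$. So every limit is ID.

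Let $\Pi_1,\Pi_2,\dots$ be the measures with rational masses on finitely many roots of unity, and write $e(\Pi)$ for the compound Poisson law with L\'evy measure $\Pi$. Every ID law on $\T$ is the convolution of the Haar measure of a closed subgroup with a law of L\'evy--Khintchine form \cite[Chapter IV]{Par67}. Both factors are limits of rotated compound Poisson laws. Hence the rotations of the laws $e(\Pi_j)$ are dense in the ID laws.

Enumerate the pairs $(j,n)\in\N^2$ by $k=k(j,n)\in\N$. Let $Z^{(k)}$ be independent compound Poisson processes with jumps in $(0,2\pi]$, such that $\exp(\ii Z^{(k)}_t)$ has law $e(tn\Pi_j)$. The jumps of $Z^{(k)}$ lie in $2\pi q_k^{-1}\Z$ for some $q_k\in\N$. Put $a_1=1$, and choose integers $a_{k+1}\in q_ka_k\N$ with
\[
a_{k+1}\ge2^{k+1}a_k\,\mathbb E Z_1^{(k+1)}.
\]
Then $Z_t=\sum_lZ_t^{(l)}/a_l$ is a subordinator. Put $U_t=e^{\ii Z_t}$. In $a_kZ_t$, the terms with $l<k$ lie in $2\pi\Z$, and the terms with $l>k$ have total mean at most $t$. Hence
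\begin{equation}\label{app}
\mathbb E\bigl|U_t^{a_k}-\exp(\ii Z_t^{(k)})\bigr|\le t\qquad\text{for all }k.
\end{equation}

Given an ID law $\nu$, choose $j_n$ and $\beta_n\in\T$ such that the rotation of $e(\Pi_{j_n})$ by $\beta_n$ tends to $\nu$. By repeating terms we may assume that $\Pi_{j_n}(\T)=o(n)$. For $1/(n+1)<t\le1/n$, put $a(t)=a_{k(j_n,n)}$ and $b(t)=\beta_n$. The total variation distance between $e(tn\Pi_{j_n})$ and $e(\Pi_{j_n})$ is at most $\Pi_{j_n}(\T)/n$, which tends to $0$. Together with \eqref{app}, this shows that \eqref{U} converges to $\nu$.
\end{proof}

\end{document}
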